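\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introGL}{Theorem \ref{thm:GL}}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introRes}{Theorem \ref{thm:residue}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\iwa}{\mathfrak{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
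\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ftype}{\mathscr{A}}
\newcommand{\orb}{\mathscr{O}}
\newcommand{\nil}{\mathscr{N}}
\newcommand{\cls}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
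\DeclareMathOperator{\Fl}{Fl}

\title[The resonant Deligne--Simpson problem]{The resonant Deligne--Simpson problem for Coxeter $G$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kulkarni, Livesay, Matherne, Nguyen, and Sage determined when the trivial vector bundle on $\pp$ carries a framable connection with a given maximally ramified formal type at $0$ and a given nonresonant residue at $\infty$. We remove the nonresonance hypothesis and treat all simple groups. A resonant residue does not determine the monodromy. We give an explicit criterion for the existence of a framable Coxeter $G$-connection with both the exponents and the monodromy at $\infty$ prescribed. For $\GL_n$, the whole residue orbit can be prescribed together with the monodromy. An example shows that the full local isomorphism class of the pole cannot. We also identify the moduli space attached to an arbitrary adjoint orbit. It is the product of an affine space with the intersection of the orbit and a Slodowy slice, and it is irreducible when nonempty. The proofs use no case analysis.
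\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coxeter connections and resonance}
The Deligne--Simpson problem asks which collections of local data come from a connection on $\pp$. On the trivial vector bundle, it was solved by Crawley-Boevey \cite{CB} for simple poles and by Hiroe \cite{Hi} for unramified singularities. Kulkarni, Livesay, Matherne, Nguyen, and Sage \cite{KLMNS} took up the ramified problem for \emph{Coxeter connections}. These have a formal type $\ftype$ of slope $r/n$ at $0$, where $n$ is the rank and $\gcd(r,n)=1$, at most a simple pole at $\infty$, and no other singularity. They are required to be \emph{framable} (Definition~\ref{def:framable}); in particular, the bundle is trivial.

Let $\orb\subset\fgl_n$ be a nonresonant adjoint orbit, so that no difference of eigenvalues is a nonzero integer. By \cite[Theorem 5.4]{KLMNS}, a framable connection with formal type $\ftype$ and residue in $\orb$ exists exactly when $\Res\Tr\ftype=-\Tr\orb$ and no eigenvalue of $\orb$ has more than $r$ Jordan blocks.

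Nonresonance ensures that the residue determines the monodromy. Without it these are two different invariants, and one would like to prescribe both. Call an adjoint orbit $\orb$ and a conjugacy class $\cls\subset\GL_n(\C)$ \emph{compatible} if some connection with a simple pole on a disk has residue in $\orb$ and monodromy in $\cls$.

\begin{introGL}
Let $\ftype$ be a maximally ramified formal type of slope $r/n$, let $\orb\subset\fgl_n$ be any adjoint orbit, and let $\cls\subset\GL_n(\C)$ be any conjugacy class. There is a framable connection with formal type $\ftype$, residue in $\orb$, and monodromy in $\cls$ if and only if $\orb$ and $\cls$ are compatible, $\Res\Tr\ftype=-\Tr\orb$, and no eigenvalue of $\cls$ has more than $r$ Jordan blocks.
\end{introGL}

A nonresonant orbit is compatible with just one class, which has the same Jordan blocks, so this contains \cite[Theorem 5.4]{KLMNS}. The difficulty in the resonant case is to keep the bundle trivial. Solutions of the Riemann--Hilbert problem such as \cite{BMM} achieve triviality by shifting the exponents by integers. Here the exponents are fixed in advance, and the formal type need not be generic.

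\subsection{Coxeter $G$-connections}
Let $G$ be a simply connected simple complex group of rank $\ell$, with Lie algebra $\fg$ and Coxeter number $h$. Coxeter formal types for $G$ have slope $r/h$ with $\gcd(r,h)=1$ \cite{KS}. Conjecture 1.3 of \cite{KLMNS} predicts that the nilpotent residues which occur are those dominating a single orbit, and that this orbit is zero for $r>h$; see also \cite[Conjecture 5.7]{Sa}.

Jakob and Yun \cite{JY} solved the version of the problem in which the residue orbit is prescribed and the bundle is arbitrary. They did so for Coxeter slopes in all types, and for all isoclinic slopes in classical types. Kamgarpour and Whitbread \cite{KW} completed the isoclinic problem with unipotent monodromy in exceptional types. They also checked, case by case, that the homogeneous Coxeter connection has the minimal monodromy. Neither result imposes framability, and neither determines which monodromies accompany a resonant residue. Outside type $A$, resonance cannot be avoided: every logarithm of $\mathrm{diag}(1,-1,-1,1)\in\mathrm{Sp}_4$ is resonant.

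For a reductive Lie algebra $\fh$, let $\nil^r(\fh)$ be the nilpotent orbit of a generic element in the sum of the root spaces of $\fh$ of height at least $r$. Write $\succeq$ for the closure order.

\begin{introMain}
Let $\ftype$ be a Coxeter formal type of slope $r/h$. Let $\sigma\in\fg$ be semisimple, put $s=\exp(-2\pi i\sigma)$, and let $N$ lie in a nilpotent orbit $\nil$ of the centralizer $\fg^s$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some framable connection with formal type $\ftype$ has residue with semisimple part conjugate to $\sigma$, and monodromy conjugate to $s\exp N$.
\item[(b)] Some algebraic $G$-connection on $\Gm$ is formally isomorphic to $d+\ftype$ at $0$ and is regular singular at $\infty$, with monodromy conjugate to $s\exp N$.
\item[(c)] $\nil\succeq\nil^r(\fg^s)$.
\end{enumerate}
\end{introMain}

Every conjugacy class of $G$ is covered. One might hope to go further and prescribe the connection at $\infty$ up to holomorphic gauge equivalence. Example~\ref{ex:sharp} shows that this is false already for $\SL_3$. Proposition~\ref{prop:generic} gives the statement that we prove in its place.

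\subsection{Moduli spaces}
We also determine the moduli space $\M(\ftype,\orb)$ of framable connections with residue in $\orb$. Let $f\in\nil^r(\fg)$, and let $S$ be a Slodowy slice at $f$.

\begin{introRes}
Let $\ftype$ be a Coxeter formal type of slope $r/h$, and let $\orb$ be the adjoint orbit of an element with Jordan decomposition $x=\sigma+N$.
\begin{enumerate}
\item There is a symplectic isomorphism $\M(\ftype,\orb)\cong(S\cap\orb)\times\C^{\,r\ell-\dim\fg^f}$.
\item This space is nonempty if and only if the orbit of $N$ in $\fg^\sigma$ dominates $\nil^r(\fg^\sigma)$.
\item When nonempty, it is smooth and irreducible of dimension $r\ell-\dim\fg^x$.
\end{enumerate}
\end{introRes}

Part (2) proves \cite[Conjecture 1.3]{KLMNS} for framable connections. It also shows that the solutions with any given semisimple part form a principal filter; for classical groups and arbitrary bundles, compare \cite{JY}. Part (1) is a case of Theorem~\ref{thm:slice}, which applies to all toral formal types attached to a parahoric subgroup of $G\pow z$.

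Several ideas in the proofs are borrowed. Degenerating connections to Higgs fields by a contracting $\Gm$-action is the method of \cite{BBAMY,JY}. The product decomposition in \S\ref{s:slice} follows an argument of Gan and Ginzburg \cite{GG} and is made symplectic by Moser's trick. Proposition~\ref{prop:small} is a version of the $\delta$-regularity of Hitchin systems \cite{Ngo}, and its proof uses the first Drinfeld--Sokolov flow \cite{DS}. The Higgs moduli spaces of \cite{BBAMY} were introduced as loop group analogues of resolved Slodowy slices. Affine Springer fibers and Slodowy varieties are also the subject of the recent preprint \cite{BH}. We have not seen its text, and it may overlap with part (1).

\subsection{Organization of the paper}
Section~\ref{s:toral} recalls toral formal types and framable connections. Section~\ref{s:cox} collects the properties of Coxeter formal types that we need. In \S\ref{s:slice} we relate the moduli spaces to Slodowy slices. The problem with prescribed residue is solved in \S\ref{s:residue}, and the problem with prescribed exponents and monodromy in \S\ref{s:resonant}.

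\section{Toral formal types}\label{s:toral}

\subsection{Gradings}
Fix opposite Borel subgroups $B,B^-$ of $G$ with maximal torus $T$ and root system $\Phi$. Let $z$ be the coordinate on $\pp$, and put $t=z^{-1}$ and $\partial=t\frac{d}{dt}$. We identify the connection $d+\xi\frac{dt}{t}$ with the operator $\partial+\xi$, so that gauge transformations act by conjugation. For $\xi\in\fg[t]$, the residue at $z=\infty$ is $\res\xi=\xi|_{t=0}$. Monodromy always means monodromy around this point.

Let $\fg=\bigoplus\fg_j$ be the grading given by a dominant coweight, and let $m\ge1$ be such that $\fg_j=0$ for $|j|\ge m$. Let $Q=G_0U$ be the corresponding parabolic subgroup, with $\fu=\fg_{>0}$. Grade $\fL=\fg[z,z^{-1}]$ by
\[
\fL_i=\bigoplus_{j+km=i}z^k\fg_j .
\]
Then $\fL_0=\fg_0$ and $\fg[t]=\fL_{\le0}\oplus\fu$. The constant term of the Killing form is an invariant form $\langle\ ,\ \rangle$ on $\fL$, which pairs $\fL_i$ perfectly with $\fL_{-i}$.

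Put $\fp^i=\prod_{j\ge i}\fL_j\subset\fg\lau z$ and $P^1=\exp\fp^1$. The parahoric subgroup $P=G_0P^1$ is the preimage of $Q$ in $G\pow z$. For $c\in\Gm$, let $\gamma_c$ be the automorphism of the loop group that acts on $\fL_j$ by $c^j$.

\subsection{Framable connections}
Let $r\ge1$, and let $\psi\in\fL_{-r}$ be regular semisimple in $\fg\lau z$. Write $\fs$ and $\fs^\perp$ for the kernel and image of $\ad\psi$ on $\fL$. Then $\fL_j=\fs_j\oplus\fs_j^\perp$, and $\ad\psi\colon\fs_j^\perp\to\fs_{j-r}^\perp$ is bijective. We often use that $\fs$ is abelian and contains no nonzero nilpotent element. Put $\fa=\bigoplus_{0<j<r}\fs_{-j}$.

\begin{definition}\label{def:framable}
A \emph{toral formal type} with leading term $\psi$ is a form $\ftype=A\frac{dt}{t}$ with $A=\psi+a+a_0$, where $a\in\fa$ and $a_0\in\fs_0$. A connection on the trivial bundle is \emph{framable with formal type $\ftype$} if, in some global trivialization, it is $\partial+\xi$ with $\xi\in\fg[t]\cap(\Ad(P)A+\fp^1)$. For any adjoint orbit $\orb$, put
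\[
\M(\ftype,\orb)=\{\xi\in\fg[t]\cap(\Ad(P)A+\fp^1)\mid\res\xi\in\orb\}/Q .
\]
\end{definition}

This is the moduli space of Bremer and Sage \cite{BS}, written as in \cite[Proposition 5.3]{KLMNS}. The problem for $\GL_n$ reduces to that for $\SL_n$. Indeed, framability forces $\Tr\xi=\Tr A$. Hence the condition $\Res\Tr\ftype=-\Tr\orb$ is necessary, and when it holds one can subtract the scalar $\frac1n\Tr A$.

Let $\Gm$ act by $c*\xi=c^r\gamma_c(\xi)$. This action fixes $\psi$ and has positive weights on $\fp^{1-r}$.

\begin{lem}\label{lem:graded}
An equivariant morphism between finite-dimensional $\Gm$-modules with positive weights is an isomorphism if its differential at $0$ is bijective.
\end{lem}
\begin{proof}
The component of weight $k$ is an invertible linear function of the variables of weight $k$, plus a polynomial in variables of smaller weight. One inverts by induction on $k$.
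\end{proof}

By this lemma, $(Y,a,a_0)\mapsto e^{\ad Y}(\psi+a+a_0)$ is an isomorphism
\[
\Big(\bigoplus_{j=1}^r\fs_j^\perp\Big)\times\fa\times\fs_0\longrightarrow(\psi+\fp^{1-r})/\fp^1 .
\]
Its inverse gives $\Gm$-equivariant polynomial maps $p$, $\tau$, $\tau_0$ to $P^1$, $\fa$, $\fs_0$ with
\begin{equation}\label{eq:diag}
\xi\equiv\Ad(p(\xi))\big(\psi+\tau(\xi)+\tau_0(\xi)\big)\pmod{\fp^1}.
\end{equation}
Since $P^1=\exp(\prod_{j>0}\fs_j^\perp)\exp(\prod_{j>0}\fs_j)$, the maps $\tau$ and $\tau_0$ are $P^1$-invariant.

The same argument applies modulo $\fp^0$. It shows that $\tau$ factors through $(\psi+\fp^{1-r})/\fp^0$ and makes this space a trivial bundle over $\fa$, whose fibers are affine spaces. The fiber $\Omega_a$ over $a$ is the coadjoint orbit of $P^1$ through $\psi+a$. We regard $\Omega_a$ as a subset of $\fL_{<0}$. Up to a fixed sign, its symplectic form pulls back to $d\langle\psi+a,p^{-1}dp\rangle$ on $P^1$.

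\section{Coxeter formal types}\label{s:cox}

In this section, and in \S\S\ref{s:residue} and \ref{s:resonant}, $\fg$ is graded by height and $m=h$. The space $\fL_{-1}$ has a basis of root vectors $y_0,\dots,y_\ell$. Here $y_1,\dots,y_\ell\in\fg$ belong to the negatives of the simple roots, and $y_0$ is $t$ times a highest root vector.

By Kostant \cite{Ko}, $\Lambda=\sum y_i$ is regular semisimple. Its centralizer $\fs$ has $\fs_0=0$, and for $\gcd(r,h)=1$ the space $\fs_{-r}$ is spanned by one regular semisimple element. A \emph{Coxeter formal type} of slope $r/h$ is a toral formal type with leading term $0\ne\psi\in\fs_{-r}$. Thus $A=\psi+a$ and $[\Lambda,\psi]=0$.

We also need the loop group at $z=\infty$. Let $\bI\subset G\pow t$ be the preimage of $B^-$. Its Lie algebra is $\iwa=\ft\oplus\fn$, where $\fn=\prod_{j<0}\fL_j=\iwa^\perp$. Let $\Fl=G\lau t/\bI$. Each proper subset $J\subset\{0,\dots,\ell\}$ gives a parahoric subgroup $\bP_J\supset\bI$ with Lie algebra $\fh_J\oplus\fn_J$. Here $\fn_J\subset\fn$ is the pronilpotent radical, and $\fh_J\subset\fL$ is the Levi factor containing $\ft$. The grading of $\fL$ restricts to the height grading of $\fh_J$. Let $\psi_J$ be the component of $\psi$ in $\fh_J$.

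\begin{lem}\label{lem:levi}
We have $\psi_J\in\nil^r(\fh_J)$.
\end{lem}
\begin{proof}
Suppose that $Y\in\fh_J$ has degree $j\ge r$ and commutes with $\psi_J$. Then $[Y,\psi]\in\fn_J\cap\fL_{j-r}=0$. So $Y$ is a nilpotent element of $\fs$, and $Y=0$. Taking transposes gives $[(\fh_J)_{\le0},\psi_J]=(\fh_J)_{\le-r}$. Hence the orbit of $\psi_J$ under the negative Borel subgroup is dense in $(\fh_J)_{\le-r}$.
\end{proof}

\begin{lem}\label{lem:fixed}\leavevmode
\begin{enumerate}
\item Let $R\supset B^-$ be parabolic. A nonempty closed subset of $G/R$ that is stable under $\exp(\C\res\Lambda)$ is connected and contains the base point.
\item A nonempty closed subset of a Schubert variety in $\Fl$ that is stable under $\exp(\C\Lambda)\subset\bI$ contains the base point.
\end{enumerate}
\end{lem}
\begin{proof}
By Borel's theorem, each connected component contains a fixed point. It therefore suffices to show that only the base point is fixed. In (1) this holds because $\res\Lambda$ is a regular nilpotent element of $\fb^-$.

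In (2), let $i\dot w\bI$ be fixed, with $i\in\bI$ and $w$ in the affine Weyl group. Then $\Ad(i^{-1})\Lambda$ lies in $\Ad(\dot w)\iwa$ and has a nonzero coefficient on every $y_j$. Hence $w^{-1}$ sends every simple root of $\bI$ to a root of $\bI$, and $w=1$.
\end{proof}

Call a subset $\cZ\subset\C\partial\oplus\fg\lau t$ \emph{admissible} if it is $\bI$-stable and is the preimage of a closed subset of $\C\partial\oplus t^{-k}\fg\pow t/t^k\fg\pow t$ for some $k$. For a Schubert variety $X\subset\Fl$, put
\[
X\cdot\cZ=\{x\mid g^{-1}xg\in\cZ\text{ for some }g\bI\in X\}.
\]

\begin{lem}\label{lem:adm}
If $\cZ$ is admissible, so is $X\cdot\cZ$. If moreover $\psi\in X\cdot\cZ$, then $\psi\in\cZ$.
\end{lem}
\begin{proof}
The pole orders of $g^{\pm1}$ are bounded for $g\bI\in X$. Thus the condition $g^{-1}xg\in\cZ$ bounds the pole order of $x$, involves only finitely many of its coefficients, and is closed in $(x,g\bI)$. As $X$ is projective and $\bI$-stable, the first claim follows. For the second, apply Lemma~\ref{lem:fixed}(2) to $\{g\bI\in X\mid\Ad(g^{-1})\psi\in\cZ\}$, using $[\Lambda,\psi]=0$.
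\end{proof}

\section{Moduli spaces and Slodowy slices}\label{s:slice}

In this section $\ftype$ is any toral formal type as in Definition~\ref{def:framable}. Let $f=\res\psi\in\fg_{-r}$, and let $Z$ be the stabilizer of $\psi$ in $G_0$. This group lies in the maximal torus of the loop group that centralizes $\psi$. So it is diagonalizable, it fixes $\fs$ pointwise, and its Lie algebra is $\fs_0$.

The graded Jacobson--Morozov theorem in $\fg^Z$ gives a $Z$-fixed $e\in\fg_r$ such that $(e,[e,f],f)$ is an $\mathfrak{sl}_2$-triple; take $e=0$ if $f=0$. Put $S=f+\fg^e$, and let $\pr$ denote orthogonal projection to $\fs_0$.

\begin{thm}\label{thm:slice}
There is a symplectic $Z$-module $V$ of dimension $\frac rm|\Phi|+\dim Z-\dim\fg^f$, depending only on $\psi$, such that for every adjoint orbit $\orb$,
\[
\M(\ftype,\orb)\cong\{(x,v)\in(S\cap\orb)\times V\mid\pr(x)-\mu_V(v)=a_0\}/Z .
\]
Here $\mu_V\colon V\to\fs_0$ is the quadratic moment map. The isomorphism is obtained by Hamiltonian reduction from an isomorphism of symplectic varieties.
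\end{thm}

\subsection{A product decomposition}
Put $W=\fg[t]\cap\fp^{1-r}$ and $\cY=\psi+W$. Using $G_0$ to make the leading term equal to $\psi$, we get
\begin{equation}\label{eq:moduli}
\M(\ftype,\orb)=\{\xi\in\cY\mid\tau(\xi)=a,\ \tau_0(\xi)=a_0,\ \res\xi\in\orb\}/ZU .
\end{equation}

\begin{lem}\label{lem:transverse}
We have $\fg_{>-r}=[\fu,f]\oplus\fg^e$. In particular, $\Gm$ contracts $S$ to $f$.
\end{lem}
\begin{proof}
Suppose that $Y\in\fg_j$ commutes with $f$, where $j\ge r$. Then $[Y,\psi]\in t\fg[t]\cap\fL_{\ge0}=0$. Since $Y$ is nilpotent, $Y=0$. Hence $[\fg,f]=(\fg^f)^\perp$ contains $\fg_{\le-r}$. Now take the part of degree greater than $-r$ in $\fg=[\fg,f]\oplus\fg^e$.
\end{proof}

\begin{prop}\label{prop:product}
There are a graded $Z$-module $V$ with positive weights and a $Z\times\Gm$-stable subvariety $\Sigma\cong S\times V\times\fa$ of $\cY$ with the following properties. The maps $\res$ and $\tau$ restrict to the projections of $\Sigma$ onto $S$ and $\fa$, and the action map $U\times\Sigma\to\cY$ is an isomorphism. The dimension of $V$ is as in Theorem~\ref{thm:slice}.
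\end{prop}
\begin{proof}
The linear map $(\res,d_\psi\tau)\colon W\to\fg_{>-r}\oplus\fa$ is onto. In degrees $\ge0$ this is clear. In degree $-j<0$, its transpose is the sum map $\fg_j\oplus\fs_j\to\fL_j$, which is injective because $\fg_j$ consists of nilpotent elements.

Let $K$ be its kernel, and choose a graded $Z$-equivariant projection $\pi\colon W\to K$. By Lemma~\ref{lem:graded},
\[
\cY\longrightarrow(f+\fg_{>-r})\times K\times\fa,\qquad\xi\mapsto(\res\xi,\pi(\xi-\psi),\tau(\xi)),
\]
is an isomorphism. The map $Y\mapsto[Y,\psi]$ embeds $\fu^f$ in $K$. Let $V$ be a graded $Z$-stable complement to its image, and let $\Sigma$ correspond to $S\times V\times\fa$.

In these coordinates, the differential of $U\times\Sigma\to\cY$ at $(1,\psi)$ is
\[
(Y,x,v,a)\mapsto([Y,f]+x,\ \pi[Y,\psi]+v,\ a).
\]
By Lemma~\ref{lem:transverse}, the first component is onto, and it vanishes exactly when $x=0$ and $Y\in\fu^f$. The choice of $V$ then makes the differential bijective, and Lemma~\ref{lem:graded} applies.

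Counting dimensions gives $\dim V=\sum_{j=0}^{r-1}\dim\fs_{-j}^\perp+\dim\fs_0-\dim\fg^f$. The sequence $\dim\fs_j^\perp$ has periods $r$ and $m$, and any $m$ consecutive terms add up to $|\Phi|$. So the sum equals $\frac rm|\Phi|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slice}}
Put $\tM=G\times_U\cY$. Identify $T^*G$ with $G\times\fg$, so that left and right translation have moment maps $\Ad(g)x$ and $-x$. The fiber $\tM_a$ of $\tau\colon\tM\to\fa$ is the Hamiltonian reduction of $T^*G\times\Omega_a$ by $U$, via $(g,\xi)\mapsto(g,\res\xi,\xi\bmod\fp^0)$. This gives a relative symplectic form $\omega$ on $\tM$ over $\fa$. It has weight $r$ for the action $c*[g,\xi]=[\gamma_c(g),c*\xi]$. All forms and differentials below are relative to $\fa$.

The group $G$ acts with moment map $\mu[g,\xi]=\Ad(g)\res\xi$. The group $Z$ acts by $[g,\xi]\mapsto[g\zeta^{-1},\Ad(\zeta)\xi]$, and by \eqref{eq:diag} its moment map is
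\begin{equation}\label{eq:Zmoment}
-\pr(\res\xi)+\pr\big(\Ad(p(\xi))(\psi+a)\big)=-\tau_0(\xi).
\end{equation}
So \eqref{eq:moduli} presents $\M(\ftype,\orb)$ as a Hamiltonian reduction of $\tM_a$ by $G\times Z$, and this defines its symplectic structure.

Proposition~\ref{prop:product} gives $\tM\cong G\times S\times V\times\fa$ with $\mu=\Ad(g)x$. Let $\omega_S$ be the symplectic form of $G\times S\subset T^*G$. The forms $\omega$ and $\omega_S$ are $G$-invariant and have the same moment map. Hence $\delta=\omega-\omega_S$ is pulled back from a closed form on $\Sigma$. Let $\omega_V$ be the restriction of $\delta$ to $V$ at the point $o=(1,f,0,0)$, viewed as a constant form. At $o$ we have $\ker d\mu=\fg^f\oplus V$. The radical of $\omega$ on this space is its intersection with $\fg$, namely $\fg^f$. So $\omega_V$ is nondegenerate.

The radial homotopy on $S\times V$ gives a $Z$-invariant $1$-form $\beta$ of weight $r$ with $d\beta=\delta-\omega_V$. It vanishes at all points with $(x,v)=(f,0)$. For $\kappa\in\C$, put $\omega_\kappa=\omega_S+\omega_V+\kappa\,d\beta$. Each $\omega_\kappa$ has moment map $\mu$, and at $o$ it restricts to $\omega_V$ on $\ker d\mu$. Its radical at $o$ therefore lies in $\fg^f$, and is zero because $d\mu$ is onto. The degeneracy locus of $\omega_\kappa$ is closed and stable under $G$ and $\Gm$, so it is empty.

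Define vector fields $\vartheta_\kappa$ by $\omega_\kappa(\vartheta_\kappa,\cdot)=-\beta$. They are invariant under $G$, $Z$, and $\Gm$. They preserve $\mu$ and vanish where $(x,v)=(f,0)$. We claim that their flow is algebraic.

The $G$-component of $\vartheta_\kappa$ is a $\Gm$-equivariant map $\Sigma\to\fg$ vanishing at $o$, so it takes values in $\fu$. Thus $\vartheta_\kappa$ is tangent to $U\times\Sigma=\cY$. Its linear part at $o$ kills $\fu\oplus\fa$. It has image in $\fu\oplus V$, since $d\mu(\vartheta_\kappa)=0$. It maps $V$ into $\fu$, since $d\beta$ vanishes on $V$ at $o$. Consequently $\vartheta_\kappa$ is strictly triangular on each finite-dimensional graded piece of $\C[\cY]$, in a monomial basis independent of $\kappa$. The flow on $\cY$ is therefore given by finite sums of iterated integrals. It commutes with $U$, so it extends to $\tM$. This proves the claim.

By Moser's argument, the time one map pulls $\omega$ back to $\omega_S+\omega_V$. After this change of coordinates, $-\tau_0$ and $-\pr(x)+\mu_V(v)$ are both moment maps for $Z$, so they differ by a function of $a$. At a point with $(x,v)=(f,0)$, the element $\xi$ is fixed by $Z$. Then $p(\xi)$ commutes with $Z$, and \eqref{eq:Zmoment} gives $\tau_0=0$. Hence $\tau_0=\pr(x)-\mu_V(v)$ everywhere, and the theorem follows from \eqref{eq:moduli}. \qed

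\section{The Deligne--Simpson problem with prescribed residue}\label{s:residue}

We return to Coxeter formal types. By Lemma~\ref{lem:levi} with $J=\{1,\dots,\ell\}$, the element $f=\res\psi$ lies in $\nil^r(\fg)$.

\begin{thm}\label{thm:residue}
Let $\ftype$ be a Coxeter formal type of slope $r/h$, and let $\orb$ be the adjoint orbit of an element with Jordan decomposition $x=\sigma+N$.
\begin{enumerate}
\item There is a symplectic isomorphism $\M(\ftype,\orb)\cong(S\cap\orb)\times\C^{\,r\ell-\dim\fg^f}$.
\item This space is nonempty if and only if the orbit of $N$ in $\fg^\sigma$ dominates $\nil^r(\fg^\sigma)$.
\item When nonempty, it is smooth and irreducible of dimension $r\ell-\dim\fg^x$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $Z\subset T$ fixes $\Lambda$, so it is the center of $G$ and acts trivially. Since $|\Phi|=h\ell$, part (1) follows from Theorem~\ref{thm:slice}. The map $G\times S\to\fg$ is smooth, so $S\cap\orb$ is smooth of pure dimension $\dim\fg^f-\dim\fg^x$. It remains to prove (2) and irreducibility.

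After conjugation, $\fm=\fg^\sigma$ is the standard Levi subalgebra $\fh_J$ for some $J\subset\{1,\dots,\ell\}$. The component of $f$ in $\fm$ is then $\psi_J\in\nil^r(\fm)$. Let $M$ be the corresponding group, and let $\fv$ be the nilradical of $\fm+\fb^-$. Let $\fm=\bigoplus\fm(i)$ be a Jacobson--Morozov grading for $N$. We may assume that $\fm(\ge0)\supset\fm\cap\fb^-$.

Let $R\supset B^-$ be the parabolic subgroup with Lie algebra $\fm(\ge0)+\fv$, and put $\fy=\fm(\ge2)+\fv$. Each $\epsilon\sigma+\fy$ is $R$-stable, and
\[
M\cdot\fm(\ge2)=\overline{M\cdot N},\qquad G\cdot(\sigma+\fy)=\overline{\orb}.
\]
Consider the variety
\[
E=\{(\epsilon,y,gR)\in\C\times S\times G/R\mid\Ad(g^{-1})y\in\epsilon\sigma+\fy\},
\]
with fibers $E_\epsilon$ over $\C$. It is proper over $\C\times S$. It is also smooth over $\C$, because $G\times E$ is the base change along $G\times S\to\fg$ of an affine bundle over $\C\times G/R$. The group $\Gm$ acts on $E$ by $(c^r\epsilon,c*y,\gamma_c(g)R)$. By Lemma~\ref{lem:transverse}, every orbit has a limit in the fiber over $(0,f)$, which is
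\[
F=\{gR\mid\Ad(g^{-1})f\in\fy\}.
\]
Since $G\cdot S$ is open in $\fg$ and $E\to\C$ is an open map,
\[
S\cap\orb\ne\varnothing\iff S\cap\overline\orb\ne\varnothing\iff E_1\ne\varnothing\iff E\ne\varnothing\iff F\ne\varnothing .
\]

Now $f$ commutes with $\res\Lambda$. If $F$ is nonempty, Lemma~\ref{lem:fixed}(1) shows that $F$ is connected and that $f\in\fy$. Hence $\psi_J\in\overline{M\cdot N}$. Conversely, if $\psi_J\in\overline{M\cdot N}$, then $f\in M\cdot\fy$ and $F$ is nonempty. This proves (2).

Suppose that $F$ is nonempty. Every connected component of the smooth variety $E_0$ meets $F$, so $E_0$ is irreducible. The graded ring $\C[E]$ is finite over $\C[\C\times S]$, and $\epsilon$ is not a zero divisor in it. The quotient $\C[E]/(\epsilon)$ embeds in $\C[E_0]$, so it is a domain. It is the associated graded ring of $\C[E]/(\epsilon-1)$, which is therefore a domain too. The Stein factorization $E\to\operatorname{Spec}\C[E]$ is proper and surjective with connected fibers. So the smooth variety $E_1$ is connected, and its image $S\cap\overline\orb$ is irreducible. The same then holds for the open subset $S\cap\orb$.
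\end{proof}

\begin{rmk}\label{rmk:typeA}
A matrix in $\fgl_k$ supported on and below the $r$th subdiagonal has $j$th power of rank at most $\max(k-jr,0)$. Equality holds for the $r$th power of a Jordan block. So $\nil^r(\fgl_k)$ is given by the smallest partition of $k$ with at most $r$ parts, and the orbits dominating it are those with at most $r$ Jordan blocks.

For $\SL_n$, write $n=kr+r'$ with $0\le r'<r$. Then $\dim\fg^f=kr^2+r'^2-1$, so the affine factor in (1) has dimension $(r'-1)(r-r'-1)$. It is a point exactly when $r$ divides $n-1$ or $n+1$. This is the divisibility condition in the rigidity theorem \cite[Theorem 6.1]{KLMNS}.
\end{rmk}

\section{The resonant Deligne--Simpson problem}\label{s:resonant}

\begin{thm}\label{thm:main}
Let $\ftype$ be a Coxeter formal type of slope $r/h$. Let $\sigma\in\fg$ be semisimple, put $s=\exp(-2\pi i\sigma)$, and let $N$ lie in a nilpotent orbit $\nil$ of $\fg^s$. The following are equivalent.
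\begin{enumerate}
\item[(a)] Some framable connection with formal type $\ftype$ has residue with semisimple part conjugate to $\sigma$, and monodromy conjugate to $s\exp N$.
\item[(b)] Some algebraic $G$-connection on $\Gm$ is formally isomorphic to $d+\ftype$ at $0$ and is regular singular at $\infty$, with monodromy conjugate to $s\exp N$.
\item[(c)] $\nil\succeq\nil^r(\fg^s)$.
\end{enumerate}
\end{thm}

The main implication is (c)$\Rightarrow$(a). We impose the monodromy condition on operators $\epsilon(\partial+\sigma)+\xi$ and let $\epsilon$ tend to $0$. The element $\psi$ satisfies the limiting condition, and a dimension estimate shows that the solutions cannot all lie over $\epsilon=0$.

\subsection{Normal forms at infinity}
We may assume that $\sigma\in\ft$. The operator $D=\partial+\sigma$ acts on the root space $t^k\fg_\alpha$ by $k+\alpha(\sigma)$. Let $\fh\subset\fL$ be its kernel. Evaluation at $t=1$ identifies $\fh$ with $\fg^s$. Let $H$ be the corresponding connected group. Then $\fn_H=\fh\cap\fn$ is the nilradical of the Borel subgroup $B_H=T\exp\fn_H$.

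We recall Levelt's normal form. Let $\epsilon\ne0$ and $\xi\in\fn$. Solving degree by degree, one finds unique elements $Y\in[D,\fn]$ and $\nu(\epsilon,\xi)\in\fn_H$ with
\[
\epsilon D+\xi=e^Y\big(\epsilon D+\nu(\epsilon,\xi)\big)e^{-Y}.
\]
Let $\bar\fn$ be the quotient of $\fn$ by all terms of sufficiently negative degree. The recursion shows that $(\epsilon,\xi)\mapsto(\epsilon,\nu(\epsilon,\xi))$ makes $\Gm\times\bar\fn$ a trivial bundle over $\Gm\times\fn_H$, whose fibers are affine spaces. Since $\bI=\exp([D,\fn])B_H$, conjugation by $\bI$ changes $\nu$ only by $B_H$-conjugation.

Put $\nu=\nu(1,\xi)$. The residue of $D+\xi$ is conjugate to $\sigma+\res\nu$, and this sum is a Jordan decomposition. The monodromy of $D+\xi$ is conjugate to $s\exp(-2\pi i\,\nu|_{t=1})$, and hence to $s\exp(\nu|_{t=1})$.

The affine roots vanishing at $\sigma$ are those vanishing at the real point $\operatorname{Re}\sigma+\kappa\operatorname{Im}\sigma$, for a suitable real $\kappa$. Move this point into the closed alcove of $\bI$. We obtain an element $w$ of the affine Weyl group such that $D'=\dot w^{-1}D\dot w\in\partial+\ft$ has kernel $\fh_J$ for some $J$. We identify $\fh_J$ with $\fh$ through $\dot w$, and put
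\[
\cT=\C D'+\overline{\nil}+\fn_J .
\]
This set is admissible. It is stable under $\bP_J$, under scalars, and under the $\gamma_c$.

Write $A=\psi+a$. Because $\fs_0=0$, the connection $D+\xi$ is framable with formal type $\ftype$ for every $\xi\in\Omega_a$. The normal forms of these connections make up the set
\[
\cR=\Ad(B_H)\,\nu(1,\Omega_a)\subset\fn_H .
\]

\begin{lem}\label{lem:open}
The set $\cR$ is open in $\fn_H$.
\end{lem}
\begin{proof}
It suffices to show that the conjugation map $\bI\times\Omega_a\to D+\bar\fn$ is a submersion at each point $(1,\xi)$. Let $Y\in\fL_{>0}$ annihilate the image of the differential. Orthogonality to $T_\xi\Omega_a$ gives $[\xi,Y]\in\fp^0$, and hence $[D+\xi,Y]\in\fp^0$. Orthogonality to $[\iwa,D+\xi]$ gives $[D+\xi,Y]\in\fn$. So $[D+\xi,Y]=0$.

The invariant polynomials of $Y$ are therefore constant in $z$. Since $Y$ is nilpotent at $z=0$, it is nilpotent. Its lowest homogeneous component is then nilpotent and commutes with $\psi$. Thus $Y=0$.
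\end{proof}

\subsection{A dimension estimate}
Let $d$ be the common dimension of the orbits $\Omega_a$.

\begin{prop}\label{prop:small}
For every Schubert variety $X\subset\Fl$, the variety
\[
\cH=\{(\xi,g\bI)\in\Omega_0\times X\mid\Ad(g^{-1})\xi\in\fn\}
\]
has dimension at most $d$.
\end{prop}
\begin{proof}
Let $C$ be an irreducible component of $\cH$.

\emph{Step 1: $C$ contains $(\psi,\bI)$.} For $\xi\in\Omega_0$, write
\[
\Ad(p(\xi))\Lambda=L(\xi)+Y(\xi),\qquad L(\xi)\in\Lambda+\ft,\quad Y(\xi)\in\fp^1 .
\]
By \eqref{eq:diag}, this element commutes with $\xi$ modulo $\fp^0$. Hence $[L(\xi),\xi]\in\fL_{<0}$ is congruent to $-[Y(\xi),\xi]$ modulo $\fp^0$, so it is tangent to $\Omega_0$.

Since $L(\xi)\in\iwa$, the equations $\dot\xi=[L(\xi),\xi]$ and $\dot g=L(\xi)g$ define a local holomorphic flow on $\Omega_0\times X$. Along each trajectory, both coordinates are moved by the same path in $\bI$. So the flow preserves $\cH$, and hence $C$. On $\{\psi\}\times X$ it is the action of $\exp(\C\Lambda)$.

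The component $C$ is also stable under $(\xi,g\bI)\mapsto(c*\xi,\gamma_c(g)\bI)$. Letting $c\to0$ shows that $C$ meets $\{\psi\}\times X$. Lemma~\ref{lem:fixed}(2) now gives $(\psi,\bI)\in C$.

\emph{Step 2: an isotropic map.} Let $\Gamma=P^1\cap G[z]$. The map $\Gamma\to\Fl$ is an open embedding onto the big cell \cite{Fa}. By Step 1, $C$ has a smooth dense open subset $C^\circ$ on which $g$ can be chosen as a regular map to $\Gamma$, and on which $g\bI$ stays in one $\bI$-orbit. There $\xi'=\Ad(g^{-1})\xi$ lies in $\fL_{<0}$ and in $\Ad(P^1)\xi$, so $\xi'\in\Omega_0$.

The maps $p=p(\xi)$ and $p'=g^{-1}p$ lift $\xi$ and $\xi'$ to $P^1$. Since $dg\,g^{-1}$ takes values in $\fp^1$,
\[
\langle\psi,p^{-1}dp\rangle-\langle\psi,p'^{-1}dp'\rangle=\langle\Ad(p)\psi,dg\,g^{-1}\rangle=\langle\xi,dg\,g^{-1}\rangle .
\]
The last form vanishes, because $dg\,g^{-1}$ takes values in $\iwa+\Ad(g)\iwa$ and $\xi\in\fn\cap\Ad(g)\fn$. So the image of $(\xi,\xi')\colon C^\circ\to\Omega_0\times\Omega_0$ is isotropic for the difference of the two symplectic forms. Its dimension is at most $d$.

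\emph{Step 3: this map has finite fibers.} A countable complex variety is finite, so it suffices to show that the stabilizer of $\xi$ in $\Gamma$ is countable. Since $c*\xi\to\psi$, the element $\xi$ is regular semisimple over $\C(z)$. Its centralizer is a torus, which splits over the function field of a smooth connected projective curve covering $\pp$.

Let $g\in\Gamma$ lie in this torus, and let $\chi$ be a character of the torus. The rational function $\chi(g)$ has zeros and poles only over $z=\infty$. It equals $1$ over $z=0$, since $g$ is unipotent there. So it is determined by its divisor, for which there are countably many choices. Finitely many characters determine $g$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $b=\dim\fn_H-\frac12\dim\nil$. By theorems of Steinberg and Spaltenstein \cite{Sp}, $\nil\cap\fn_H$ has pure codimension $b$ in $\fn_H$, and the Springer fiber of an element of $\nil$ has dimension $b$. The following proposition gives (c)$\Rightarrow$(a).

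\begin{prop}\label{prop:generic}
If $\nil\succeq\nil^r(\fh)$, then $\cR$ contains a dense open subset of $\nil\cap\fn_H$.
\end{prop}
\begin{proof}
Let $\fV$ be the closure of an irreducible component of $\nil\cap\fn_H$. By Lemma~\ref{lem:open}, it suffices to show that $\cR$ meets $\fV$. Any connected group preserving $\nil\cap\fn_H$ preserves $\fV$. This applies to $B_H$, to the scalars, and to the $\gamma_c$. In particular, $H\cdot\fV$ is closed, and so equals $\overline\nil$.

Take the closure in $\C D\oplus\bar\fn$ of
\[
\{\epsilon D+\xi\mid\epsilon\ne0,\ \nu(\epsilon,\xi)\in\fV\},
\]
and let $\cZ$ be its preimage in $\C D\oplus\fn$. Then $\cZ$ is admissible and irreducible of codimension $b$. It is stable under scalars and the $\gamma_c$.

We first show that $\psi\in\cZ$. For $\epsilon\ne0$, the operator $\epsilon D'+\psi$ is conjugate under $\exp\fn_J$ to $\epsilon D'+\psi_J$, because $D'$ acts invertibly on $\fn_J$. By Lemma~\ref{lem:levi} and the hypothesis, $\psi_J\in H\cdot\fV$. Hence $\epsilon D'+\psi\in X\cdot\cZ$ for all $\epsilon\ne0$, where $X$ is a Schubert variety containing $\bP_J\dot w^{-1}\bI/\bI$. Lemma~\ref{lem:adm} gives first $\psi\in X\cdot\cZ$ and then $\psi\in\cZ$.

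Next we show that
\begin{equation}\label{eq:bound}
\dim(\cZ\cap\Omega_0)\le d-b .
\end{equation}
Let $X'$ be the Schubert variety of $w$. The part of $\cZ$ with $\epsilon\ne0$ lies in $X'\cdot\cT$. By Lemma~\ref{lem:adm}, all of $\cZ$ does. So for $\xi\in\cZ\cap\Omega_0$ there are $g\bI\in X'$ and $N'\in\overline\nil$ with $\Ad(g^{-1})\xi\in N'+\fn_J$. The points $g'\bI\in g\bP_J/\bI$ with $\Ad(g'^{-1})\xi\in\fn$ form a copy of the Springer fiber of $N'$, which has dimension at least $b$. They lie in a Schubert variety that does not depend on $\xi$. Thus \eqref{eq:bound} follows from Proposition~\ref{prop:small}.

Finally, consider the affine space $\{(c,\xi)\mid c\in\C,\ \xi\in\Omega_{c*a}\}$ of dimension $d+1$. Map it to the smooth variety $\C D\oplus\bar\fn$ by $(c,\xi)\mapsto c^rD+\xi$. The preimage of $\cZ$ contains $(0,\psi)$, so it has dimension at least $d+1-b$. By \eqref{eq:bound}, it contains a point with $c\ne0$. Applying $c^{-r}\gamma_c^{-1}$ to this point gives $\xi\in\Omega_a$ with $D+\xi\in\cZ$. This means that $\nu(1,\xi)\in\fV$.
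\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
We must check that a framable connection is formally isomorphic to $\partial+A$ at $0$; compare \cite{BS}. It is equivalent to $\partial+A+\eta$ with $\eta\in\fp^j$ for some $j\ge1$. For $Y\in\fs_j$, conjugation by $e^Y$ changes $\eta$ modulo $\fp^{j+1}$ by
\[
-\partial Y=\tfrac1h\big(jY-[\rho^\vee,Y]\big)\in\tfrac jhY+\fs_j^\perp,
\]
where $\rho^\vee$ is the coweight defining the height. For $Y\in\fs_{j+r}^\perp$, it changes $\eta$ modulo $\fp^{j+1}$ by $[Y,\psi]$. These two operations move $\eta$ into $\fp^{j+1}$, and the process converges.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Every $G$-bundle on $\Gm$ is trivial, and $G[z,z^{-1}]$ is dense in $G\lau z$. So the connection can be written as $\partial+\xi$ with $\xi\in\fL\cap(\psi+\fp^{1-r})$. A regular singular formal $G$-connection is determined by the conjugacy class of its monodromy \cite{BV}. Hence $\partial+\xi$ is $G\lau t$-conjugate to an element of $D'+\nil$, and it lies in $X\cdot\cT$ for some Schubert variety $X$.

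Applying $c^r\gamma_c$, we get $c^r\partial+c*\xi\in X\cdot\cT$ for all $c\ne0$. Let $c\to0$. By Lemma~\ref{lem:adm}, $\psi\in\cT$. Thus $\psi_J\in\overline\nil$, and (c) follows from Lemma~\ref{lem:levi}.
\end{proof}

\subsection{The general linear group}

\begin{thm}\label{thm:GL}
Let $\ftype$ be a maximally ramified formal type of slope $r/n$, let $\orb\subset\fgl_n$ be any adjoint orbit, and let $\cls\subset\GL_n(\C)$ be any conjugacy class. There is a framable connection with formal type $\ftype$, residue in $\orb$, and monodromy in $\cls$ if and only if $\orb$ and $\cls$ are compatible, $\Res\Tr\ftype=-\Tr\orb$, and no eigenvalue of $\cls$ has more than $r$ Jordan blocks.
\end{thm}
\begin{proof}
Compatibility and the trace condition are necessary. Assume them, and pass to $\SL_n$ as in \S\ref{s:toral}. By Remark~\ref{rmk:typeA}, the condition on Jordan blocks is condition (c) of Theorem~\ref{thm:main}. So it is necessary as well.

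For sufficiency, take a connection on the disk with residue in $\orb$ and monodromy in $\cls$. Make its residue lower triangular, with diagonal part $\sigma$. Let $\nil\subset\fh$ be the nilpotent orbit corresponding to $\cls$. The normal form of this connection lies in the locally closed set
\[
\mathcal E=\{N\in\nil\cap\fn_H\mid\sigma+\res N\in\orb\}.
\]
We need $\cR$ to meet $\mathcal E$. By Proposition~\ref{prop:generic}, it is enough to show that $\dim\mathcal E=\frac12\dim\nil$.

The set $\mathcal E$ is a product over the eigenvalues of $s$, so in computing its dimension we may assume that there is only one. The subalgebra $\fh\cap\fg[t]$ is parabolic in $\fh$ and contains $\fn_H$, and $\res$ is the map onto its Levi quotient $\fg^\sigma$. Thus the condition $\sigma+\res N\in\orb$ prescribes the Jordan types $\mu^1,\dots,\mu^k$ of $N$ on the subquotients of a partial flag.

For a partition $\lambda$, put $b(\lambda)=\sum(i-1)\lambda_i$; this is the dimension of its Springer fiber. Fix $N\in\nil$, of type $\lambda$. The $N$-stable subspaces of type $\mu$ and cotype $\mu'$ are counted over finite fields by a Hall polynomial, which is zero or has degree $b(\lambda)-b(\mu)-b(\mu')$ \cite[II (4.3)]{Ma}. So they form a variety which is empty or has that dimension. By induction on $k$, the nonempty variety of $N$-stable partial flags with types $\mu^1,\dots,\mu^k$ has dimension $b(\lambda)-\sum b(\mu^i)$.

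The $N$-stable complete flags refining them therefore form a variety of dimension $b(\lambda)=b$. This variety is the fiber of $H\times_{B_H}\mathcal E\to\nil$ over $N$. Hence $\dim\mathcal E=\dim\nil+b-\dim\fn_H=\frac12\dim\nil$.
\end{proof}

We end by showing that the connection at $\infty$ cannot always be prescribed up to $G\pow t$-gauge equivalence, even when its monodromy satisfies (c).

\begin{example}\label{ex:sharp}
Take $G=\SL_3$, $r=2$, and $A=\psi=\Lambda^2$. In the standard basis, $\nabla=\partial+\psi$ is given by
\[
\nabla v_1=v_3,\qquad\nabla v_2=tv_1,\qquad\nabla v_3=tv_2 .
\]
Its monodromy is unipotent of type $(2,1)$. The $\C\pow t$-lattice $L$ spanned by $tv_1$, $v_2$, $t^{-1}v_3$ is $\nabla$-stable, with exponents $1,0,-1$. We claim that no framable connection with formal type $\ftype$ is isomorphic to $(L,\nabla)$ over $\C\pow t$.

First, every automorphism $g$ of $\nabla$ over $\C\lau t$ preserves $L$. Since the residue of $\nabla$ is nilpotent, $g$ lies in $\GL_3(\C\pow t)$ and $g|_{t=0}$ commutes with the residue. So $t$ divides $g_{12}$, $g_{13}$, and $g_{23}$. The relation $\nabla gv_3=tgv_2$ gives $\partial g_{13}=t(g_{12}-g_{23})$, so $t^2$ divides $g_{13}$. These divisibilities say that $gL\subset L$.

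By \cite[Theorem 6.1]{KLMNS} and \cite{BE}, $\nabla$ is determined on $\Gm$ by its formal isomorphism classes at $0$ and $\infty$. A framable connection as in the claim would therefore be an extension of $\nabla|_{\Gm}$ to $\pp$. Its lattice at $\infty$ would be $L$, by the previous paragraph. Its lattice at $0$ would be the standard one, because the formal connection there is irreducible and has only scalar automorphisms. The underlying bundle would then be $\mathcal O(-1)\oplus\mathcal O\oplus\mathcal O(1)$, which is not trivial.
\end{example}

\end{document}
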